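\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[super,compress]{cite}
\usepackage{amsmath}

\begin{document}

\title{Exact solution and sharp bounds for constant-roll tachyon inflation in the holographic braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve exactly the model of tachyon inflation with a constant roll parameter $\eta=\ddot\theta/(H\dot\theta)$ in the holographic braneworld, which has so far been treated numerically. We then derive sharp bounds on its slow-roll predictions, valid for all initial conditions and all $\eta$ for which inflation ends by itself after $N$ e-folds. With the scalar spectrum previously used for this model, $n_{\rm s}\ge0.965$ and $N\le60$ force a running $\alpha_{\rm s}<-0.0090$, and $\alpha_{\rm s}<-0.0113$ if also $r\le0.036$. The latter value is more than three standard deviations below the combined Planck and ACT result. With the spectrum that follows from the gravitational constraints and the tachyon equation of motion, we find $1-n_{\rm s}>(1+\ln2N)/N$, which excludes the model. This bound is extended to a general Friedmann equation.
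\end{abstract}

\section{Introduction}

A short period of accelerated expansion in the early universe [\citen{guth}] explains the observed flatness and homogeneity and provides the seeds of structure. The field responsible for it has not been identified. One candidate suggested by string theory is the tachyon of an unstable D-brane [\citen{sen,fairbairn}].

In the constant-roll approach [\citen{motohashi}] one fixes the rate of roll $\eta$ of the inflaton and reconstructs the potential afterwards. This has been done for the tachyon in standard cosmology [\citen{gao,mohammadi}] and in the second Randall-Sundrum (RSII) model [\citen{rsii}]. In standard cosmology a constant $\eta$ means a constant second Hubble-flow parameter, a case that fits the data poorly for the usual number of e-folds [\citen{gao}].

Stojanovic, Bili\'c, Dimitrijevic, Djordjevic and Milosevic [\citen{source}] studied the same condition in the holographic braneworld, whose Friedmann equation contains a term $\propto\ell^2H^4$ [\citen{apostolopoulos,bilic16}]. They derived a second-order equation for the Hubble rate and integrated it numerically. For $\eta\approx0.08$ and $\ell H\approx1.4$ they obtained about 60 e-folds, with a spectral index $n_{\rm s}$ and a tensor-to-scalar ratio $r$ inside the Planck region. Further analytical solutions have since been found for standard tachyon inflation [\citen{analytic}], but to our knowledge none for the holographic model.

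Here we give its general solution and use it to cover the entire parameter space. The solution reproduces the values reported in Ref.\ [\citen{source}]. It also shows that every fit to $n_{\rm s}$ with a realistic number of e-folds has a large negative running $\alpha_{\rm s}$ and begins at a curvature singularity. These statements refer to the scalar spectrum of Ref.\ [\citen{bertini}], which was adopted in Ref.\ [\citen{source}]. A second form of the spectrum, known from Refs.\ [\citen{bilic19,aoki}], differs from it by a factor that varies rapidly in the region of interest. With that form the model cannot fit $n_{\rm s}$ at all.

Section 2 collects the background equations, and Section 3 solves them. In Section 4 we derive the bounds on the observational parameters and compare them with the data. Section 5 extends one of the bounds to other braneworlds, and Section 6 contains the conclusions.

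\section{Tachyon cosmology on the holographic brane}

\subsection{Friedmann equations}

Consider a spatially flat brane at the boundary of AdS$_5$ with curvature radius $\ell$. As in Ref.\ [\citen{source}], there is no dark radiation and no cosmological constant. The Friedmann equations are [\citen{apostolopoulos,bilic16}]
\begin{equation}
h^2-\frac14h^4=u,\qquad \Gamma\dot H=-4\pi G_{\rm N}(p+\rho),
\label{fried}
\end{equation}
where
\begin{equation}
h=\ell H,\qquad u=\frac{8\pi G_{\rm N}}{3}\ell^2\rho,\qquad \Gamma=1-\frac12h^2 .
\end{equation}
On the branch connected to standard cosmology we have $0<h^2<2$ and
\begin{equation}
\Gamma=\sqrt{1-u},\qquad h=\sqrt{1+\sqrt u}-\sqrt{1-\sqrt u}.
\label{hu}
\end{equation}
It is convenient to work with the logarithmic slope of the Friedmann equation,
\begin{equation}
g\equiv\frac{d\ln H^2}{d\ln\rho}=\frac{1-h^2/4}{1-h^2/2}>1 ,
\end{equation}
which tends to unity at low density and diverges as $h^2\to2$. From (\ref{hu}),
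\begin{equation}
\Gamma=\frac1{2g-1},\qquad u=\frac{4g(g-1)}{(2g-1)^2},\qquad \frac{dg}{d\ln\rho}=g(g-1)(2g-1).
\label{grel}
\end{equation}

\subsection{Tachyon fluid}

The Lagrangian is $\mathcal L=-\ell^{-4}V(\theta)\sqrt{1-\partial_\mu\theta\,\partial^\mu\theta}$. For a homogeneous field,
\begin{equation}
\rho=\frac{\ell^{-4}V}{\sqrt{1-\dot\theta^2}},\qquad p+\rho=\rho\,\dot\theta^2,\qquad c_{\rm s}^2=1-\dot\theta^2 ,
\label{fluid}
\end{equation}
where $c_{\rm s}$ is the sound speed. We take $0<\dot\theta<1$, in which case the field equation is equivalent to energy conservation. Let a prime denote $d/d\ln a$, and define $X=\frac32\dot\theta^2$. Energy conservation and (\ref{grel}) give
\begin{equation}
\rho'=-2X\rho,\qquad g'=-2Xg(g-1)(2g-1),\qquad \varepsilon_1\equiv-\frac{H'}{H}=gX .
\label{flow}
\end{equation}

\section{Constant-roll inflation}

\subsection{Exact solution}

The constant-roll condition is
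\begin{equation}
\eta\equiv\frac{\ddot\theta}{H\dot\theta}={\rm const},\qquad\text{i.e.,}\qquad X'=bX,\quad b\equiv2\eta .
\label{roll}
\end{equation}
In Ref.\ [\citen{source}] the velocity is eliminated through $\dot\theta=-2\ell h_{,\theta}/(3gh^2)$, which turns (\ref{roll}) into a nonlinear second-order equation for $h(\theta)$. We use the velocity $v=\dot\theta$ as the independent variable instead. For $\eta\ne0$, Eqs.\ (\ref{flow}) and (\ref{roll}) give $d\ln\rho/dX=-2/b$. Hence
\begin{equation}
v=v_*\left(\frac a{a_*}\right)^{\eta},\qquad u=u_0\exp\left(-\frac{3v^2}{2\eta}\right),
\label{sol}
\end{equation}
where $u_0>0$ is an integration constant. An asterisk marks the time at which the pivot scale crosses the sound horizon. (In Ref.\ [\citen{source}] the observables are evaluated at the time labeled ${\rm i}$.) The Hubble rate now follows from (\ref{hu}). In terms of $h(\theta)$, we have found the first integral
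\begin{equation}
h^2\left(1-\frac14h^2\right)\exp\left(\frac{2\ell^2h_{,\theta}^2}{3\eta g^2h^4}\right)=u_0 .
\end{equation}

The field is obtained from $d\theta=\ell\,dv/(\eta h)$. By (\ref{hu}),
\begin{equation}
\frac1h=\frac{\sqrt{1+\sqrt u}+\sqrt{1-\sqrt u}}{2\sqrt u}=\sum_{j=0}^\infty\binom{1/2}{2j}u^{j-1/2}.
\end{equation}
The binomial series converges uniformly for $u\le1$, so it may be integrated term by term. With $\lambda_j=3(2j-1)/(4\eta)$,
\begin{equation}
\theta-\theta_*=\frac{\ell\sqrt\pi}{2\eta}\sum_{j=0}^\infty\binom{1/2}{2j}u_0^{j-1/2}\,
\frac{{\rm erf}(\sqrt{\lambda_j}\,v)-{\rm erf}(\sqrt{\lambda_j}\,v_*)}{\sqrt{\lambda_j}} .
\label{theta}
\end{equation}
Each term is real for either sign of $\lambda_j$. Finally, (\ref{fluid}) gives the potential,
\begin{equation}
V=\frac{3\ell^2u_0}{8\pi G_{\rm N}}\sqrt{1-v^2}\,\exp\left(-\frac{3v^2}{2\eta}\right).
\label{pot}
\end{equation}
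Equations (\ref{hu}), (\ref{sol}), (\ref{theta}) and (\ref{pot}) are the general solution in parametric form. For $\eta=0$ the velocity is constant and $u\propto a^{-3v^2}$.

\subsection{The end and the beginning of inflation}

From (\ref{flow}) and (\ref{roll}), the second Hubble-flow parameter is
\begin{equation}
\varepsilon_2\equiv\frac{\varepsilon_1'}{\varepsilon_1}=b-2X(g-1)(2g-1)<b .
\label{e2}
\end{equation}
If $b\le0$, then $\varepsilon_1$ decreases and inflation never ends. If $b>0$, then $\varepsilon_1>X$ reaches unity while $X<1$, that is, before $v$ reaches one. We therefore take $b>0$ and denote by $N$ the number of e-folds from horizon crossing to the first time $t_{\rm f}$ at which $\varepsilon_1=1$.

Since $X_{\rm f}=1/g_{\rm f}$, we have exactly
\begin{equation}
X_*=e^{-b\mathcal N},\qquad \mathcal N\equiv N+\frac{\ln g_{\rm f}}{b}.
\label{calN}
\end{equation}
The difference between $\mathcal N$ and $N$ is small. At $t_{\rm f}$ we must have $\varepsilon_2\ge0$, so (\ref{e2}) gives $b\ge2(g_{\rm f}-1)(2g_{\rm f}-1)/g_{\rm f}\ge2(g_{\rm f}-1)$. Therefore
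\begin{equation}
N<\mathcal N\le N+\tfrac12 .
\label{half}
\end{equation}
For $0.05\le b\le0.2$ and $N\ge50$ one can say more. Then $g_{\rm f}\le1.1$, and (\ref{sol}) gives
\begin{equation}
u_{\rm f}<\exp\left[-\frac{2(1-e^{-bN})}{b\,g_{\rm f}}\right]<e^{-9}.
\end{equation}
By (\ref{grel}), $g_{\rm f}-1<u_{\rm f}/3$, so in this range $\mathcal N-N<10^{-3}$.

The past of the solution depends on $u_0$. If $u_0\le1$, the solution approaches de Sitter space as $a\to0$. If $u_0>1$, it reaches $u=1$ at $X=\frac b2\ln u_0>0$. There $\Gamma=0$ while $p+\rho>0$, so $\dot H$ and the curvature diverge. The number of e-folds between this singularity and horizon crossing is
\begin{equation}
N_{\rm b}=-\frac1b\ln\left(1+\frac{b\ln u_*}{2X_*}\right).
\label{Nb}
\end{equation}
The argument of the outer logarithm is positive precisely when $u_0>1$.

\section{Primordial power spectra and observational parameters}

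\subsection{Scalar perturbations}

Take the line element $ds^2=(1+2\Psi)dt^2-a^2(1-2\Phi)d{\bf x}^2$, and put $w=p+\rho$ and $\chi=\delta\theta/\dot\theta$. The stress tensor of the boundary conformal theory contains a part $t_{\mu\nu}$ that vanishes for conformally flat metrics. When its time components are neglected, the constraints are (Eqs.\ (25) and (26) of Ref.\ [\citen{bertini}])
\begin{equation}
\Gamma\left[a^{-2}\nabla^2\Phi-3H(\dot\Phi+H\Psi)\right]=4\pi G_{\rm N}\,\delta\rho,\qquad
\Gamma(\dot\Phi+H\Psi)=4\pi G_{\rm N}\,w\chi .
\label{constr}
\end{equation}
In Ref.\ [\citen{bertini}] the spatial components of $t_{\mu\nu}$ are neglected as well, which gives $\Psi=\Phi$. The leading-order spectrum of $\zeta=\Phi+H\chi$ is then
\begin{equation}
\mathcal P_{\rm A}=\frac{G_{\rm N}H^2}{\pi c_{\rm s}\varepsilon_1}=\frac{\Gamma H^4}{4\pi^2c_{\rm s}w},
\label{PA}
\end{equation}
evaluated at $c_{\rm s}k=aH$, and the tensor spectrum is the standard one, so that $r=16\varepsilon_1$. We call (\ref{PA}) spectrum A. It is the one used in Ref.\ [\citen{source}].

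The system can also be closed with no assumption about the spatial components, by using the tachyon equation of motion. In fluid form this reads
\begin{equation}
(\delta\rho)^{\displaystyle\cdot}+3H(\delta\rho+\delta p)=w\left(3\dot\Phi+a^{-2}\nabla^2\chi\right),
\label{cons}
\end{equation}
where [\citen{garriga}]
\begin{equation}
\delta\rho=D-3Hw\chi,\qquad \delta p=c_{\rm s}^2D+\dot p\,\chi,\qquad D\equiv\frac{w}{c_{\rm s}^2}(\dot\chi-\Psi).
\label{D}
\end{equation}
With the help of (\ref{fried}), the constraints (\ref{constr}) become
\begin{equation}
\Gamma\nabla^2\Phi=4\pi G_{\rm N}a^2D,\qquad \dot\Phi+H\Psi=-\dot H\chi .
\label{constr2}
\end{equation}
Substituting (\ref{D}) into (\ref{cons}) and using the second constraint, we obtain
\begin{equation}
(a^3D)^{\displaystyle\cdot}=aw\nabla^2\chi .
\label{Ddot}
\end{equation}

This equation has two consequences. First, for $k\ne0$ it combines with the constraints to give $(a\Gamma\Phi)^{\displaystyle\cdot}=a\Gamma(\dot\Phi+H\Psi)$, or
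\begin{equation}
\Psi=(1+q)\Phi,\qquad q\equiv\frac{\Gamma'}{\Gamma}=4(g-1)\varepsilon_1 .
\label{slip}
\end{equation}
Thus $\Psi=\Phi$ is compatible with the tachyon equation only up to terms of order $q$. A mismatch of this order was noticed in Ref.\ [\citen{bertini}] and treated as a higher-order effect. We shall see that it changes $n_{\rm s}$ at first order.

Second, (\ref{constr2}) gives $\dot\zeta=Hc_{\rm s}^2D/w$ and $-\dot Ha^2D=w\nabla^2\Phi$. Differentiating $a^3D/H$ and using (\ref{Ddot}), we find
\begin{equation}
\frac d{dt}\left(az^2\dot\zeta\right)=\frac{c_{\rm s}^2z^2}{a}\nabla^2\zeta,\qquad z^2=\frac{a^2w}{c_{\rm s}^2H^2}.
\label{mode}
\end{equation}
Deep inside the horizon $\zeta\simeq H\chi$, and the kinetic term of the tachyon is $a^3w\dot\chi^2/(2c_{\rm s}^2)$. Hence $z\zeta$ is canonically normalized, and the usual quantization [\citen{garriga}] gives
\begin{equation}
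\mathcal P_{\rm B}=\frac{H^4}{4\pi^2c_{\rm s}w}=\frac{\mathcal P_{\rm A}}{\Gamma}.
\label{PB}
\end{equation}
We call this spectrum B. Its form is not new. The extra factor $\Gamma$ in $z^2$ appears in the approximate scheme of Ref.\ [\citen{bilic19}]. It also follows from the quadratic action of four-dimensional Einstein-Gauss-Bonnet gravity, which has a Friedmann equation of the same form [\citen{aoki}]. In view of (\ref{slip}) we consider B the better founded of the two spectra, but we derive bounds for both.

At first order in slow roll, $1-n_{\rm s}$ equals
\begin{equation}
\delta_{\rm A}=2\varepsilon_1+\varepsilon_2\qquad\text{or}\qquad\delta_{\rm B}=2\varepsilon_1+\varepsilon_2+q .
\label{tilts}
\end{equation}
The standard next-order correction [\citen{martin}] multiplies either spectrum $\mathcal P$ by $1-2\varepsilon_1-2s+C(\ln\mathcal P)'$. Here $C\simeq-0.73$, and $s=c_{\rm s}'/c_{\rm s}\simeq-bX/3$ is of second order. The term with $C$ is a shift of the evaluation time. Using $d\ln k=(1-\varepsilon_1-s)\,d\ln a$, we obtain at second order
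\begin{equation}
1-n_{\rm s}=\delta+\varepsilon_1(\delta+2\varepsilon_2)-\frac13bX ,
\label{second}
\end{equation}
where $\delta$ is $\delta_{\rm A}$ or $\delta_{\rm B}$ and the right-hand side is evaluated $|C|$ e-folds before horizon crossing. For spectrum A, expanding this shift reproduces the second-order formula of Refs.\ [\citen{bertini,source}].

\subsection{Observational parameters in closed form}

From now on we omit the asterisk on quantities at horizon crossing. Define
\begin{equation}
Y=4X(g-1)^2 .
\end{equation}
Equations (\ref{e2}), (\ref{slip}) and (\ref{tilts}) then give
\begin{equation}
\delta_{\rm A}=b+2X-Y,\qquad \delta_{\rm B}=b+2X(2g-1).
\label{tilts2}
\end{equation}
Both spectra will be controlled by the elementary inequality
\begin{equation}
b+2e^{-bN}\ge\mu(N)\equiv\frac{1+\ln2N}{N},
\label{mu}
\end{equation}
in which equality holds at $b=\ln(2N)/N$. The function $\mu$ decreases for $N>1/2$.

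Consider spectrum A at first order, and write $\delta=1-n_{\rm s}$. For given $\delta<\mu(\mathcal N)$, the solutions form a family labeled by $b$, with
\begin{equation}
X=e^{-b\mathcal N},\qquad Y=b+2X-\delta\ge\mu(\mathcal N)-\delta .
\label{XY}
\end{equation}
Since $g=1+\frac12\sqrt{Y/X}$, we have
\begin{equation}
r=16X+8\sqrt{XY},\qquad h^2=\frac{2\sqrt Y}{\sqrt X+\sqrt Y}.
\label{r}
\end{equation}
The running is $\alpha_{\rm s}=-\delta_{\rm A}'=Y'-2bX$. From (\ref{flow}),
\begin{equation}
Y'=bY-4XYg(2g-1)=Y\left(b-4X-6\sqrt{XY}-2Y\right).
\end{equation}
Eliminating $b$ inside the bracket by (\ref{XY}), we arrive at
\begin{equation}
-\alpha_{\rm s}=F(b)\equiv Y(Y-\delta)+2bX+6XY+6X^{1/2}Y^{3/2}.
\label{F}
\end{equation}

These formulas can be checked against Ref.\ [\citen{source}], where $n_{\rm s}$, $r$ and $h$ are the input. In terms of these,
\begin{equation}
X=\frac r{16g},\qquad 2\eta=\delta-2X+4X(g-1)^2,\qquad \mathcal N=\frac1{2\eta}\ln\frac{16g}{r}.
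\end{equation}
For $h=1.4$ we have $g=25.5$. The choice $(n_{\rm s},r)=(0.966,0.022)$ gives $\eta=0.0817$ and $\mathcal N=60.2$, and $(0.9615,0.0197)$ gives $\eta=0.077$ and $\mathcal N=64.4$. All four numbers agree with those reported there. For the first choice we also find
\begin{equation}
\alpha_{\rm s}=-0.0145,\qquad N_{\rm b}=5.7,\qquad q=0.135 .
\label{bench}
\end{equation}
The same background therefore has $n_{\rm s}\simeq0.83$ with spectrum B. We now show that these features cannot be removed by another choice of parameters.

\subsection{Bound on the running for spectrum A}

Fix $50\le\mathcal N\le66$ and $0\le\delta\le0.04$, and introduce
\begin{equation}
\beta=\mathcal Nb,\qquad \xi=\mathcal NX=\mathcal Ne^{-\beta},\qquad d=\mathcal N\delta,\qquad y=\mathcal NY=\beta+2\xi-d .
\end{equation}
By (\ref{XY}), $y\ge1+\ln2\mathcal N-0.04\,\mathcal N>3>d$. Moreover, $\xi_{,\beta}=-\xi$, $y_{,\beta}=1-2\xi$ and $y_{,\beta\beta}=2\xi$.

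It follows that $(\xi y)_{,\beta}=\xi(1-2\xi-y)<0$. By (\ref{r}), $r$ decreases strictly with $b$, from a value above 16 to zero. Thus every small $r>0$ is attained at exactly one pair $(\eta,h)$. The values of $n_{\rm s}$ and $r$ only fix the two parameters, and the first test of the model is the running.

We next show that $F$ is strictly convex. We have
\begin{equation}
\mathcal N^2F=y(y-d)+(2\beta\xi+6\xi y)+6\xi^{1/2}y^{3/2},
\end{equation}
and the three terms satisfy
\begin{align}
[y(y-d)]_{,\beta\beta}&=2(1-2\xi)^2+2\xi(2y-d)\ge2(1-2\xi)^2,\label{c1}\\
[2\beta\xi+6\xi y]_{,\beta\beta}&=2\xi(\beta+3y-8+18\xi)>0,\\
[6\xi^{1/2}y^{3/2}]_{,\beta\beta}&\ge\frac32\sqrt{\xi y}\,(y-6+24\xi)\ge-\frac{9\sqrt3}{2}\sqrt\xi\,(1-8\xi).\label{c3}
\end{align}
In the first step of (\ref{c3}) we dropped a term proportional to $(y_{,\beta})^2$. In the second we used that $\sqrt y\,(y-6+24\xi)$ increases with $y$ for $y\ge3$. For $\xi\ge1/8$ all three contributions are nonnegative. For $\xi<1/8$ the right-hand side of (\ref{c1}) exceeds $9/8$, whereas that of (\ref{c3}) is at least $-3/\sqrt8>-9/8$, its value at $\xi=1/24$. Hence $F_{,bb}>0$ for all $b>0$.

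We thus obtain the sharp bound
\begin{equation}
\alpha_{\rm s}\le-\min_{b>0}F(b),
\label{boundA}
\end{equation}
which is attained by a single solution. At fixed $b$, lowering $\mathcal N$ or $\delta$ does not decrease $X$ and increases $Y$, so it increases both $F$ and $r$. A bound derived for one pair $(\mathcal N,\delta)$ therefore holds for all smaller $\mathcal N$ and all larger $n_{\rm s}$.

Because $F$ is convex, three of its values determine a rigorous lower bound on the minimum. If $F_\pm=F(b_0\pm0.002)$ both exceed $F_0=F(b_0)$, then $\min F\ge2F_0-\max(F_+,F_-)$. An upper limit on $r$ improves the bound. If $r(b_1)>0.036$ for some $b_1$ beyond the minimum, then $r\le0.036$ requires $b>b_1$, and hence $\alpha_{\rm s}<-F(b_1)$. Table \ref{tab} lists the results.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cccc}
 & \multicolumn{3}{c|}{any $r$} & \multicolumn{4}{c}{$r\le0.036$}\\
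$N\le$ & $b_0$ & $10^3(F_-,F_0,F_+)$ & $\alpha_{\rm s}<$ & $b_1$ & $r(b_1)$ & $\alpha_{\rm s}<$ & $N_{\rm b}<$\\ \hline
55 & 0.120 & (11.434, 11.417, 11.422) & $-0.0113$ & 0.161 & 0.0362 & $-0.0148$ & 6.4\\
60 & 0.112 & (9.049, 9.036, 9.045) & $-0.0090$ & 0.145 & 0.0370 & $-0.0113$ & 7.5\\
65 & 0.105 & (7.226, 7.216, 7.226) & $-0.0072$ & 0.133 & 0.0361 & $-0.0088$ & 8.6
\end{tabular}
\caption{Bounds for spectrum A and $n_{\rm s}\ge0.965$. The entries are values of the elementary functions (\ref{r}), (\ref{F}) and (\ref{Nbound}) at $\delta=0.035$ and $\mathcal N=55,60,65$. The bounds are rounded in the safe direction.}
\label{tab}
\end{table}

The table holds for $N$ as well as for $\mathcal N$. For $N<50$ this follows from (\ref{half}). For $N\ge50$ and $0.05\le b\le0.2$, the difference $\mathcal N-N<10^{-3}$ is absorbed by the rounding. For $b>0.2$, the first term of (\ref{F}) exceeds $0.02$. For $b<0.05$, we have $X>0.036$ and $Y>0.054$, so the last two terms together exceed $0.02$ and $r$ is far above its limit.

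The same variables locate the beginning of the solution. By (\ref{grel}),
\begin{equation}
-\ln u_*=\ln\left(1+\frac1{4g(g-1)}\right)<\frac XY ,
\end{equation}
so the argument of the outer logarithm in (\ref{Nb}) exceeds $1-b/(2Y)$. This is positive, because $2Y-b>\mu(\mathcal N)-2\delta$ and $\mu(66)>0.089$. Hence every solution with $n_{\rm s}\ge0.96$ and $N\le65$ has $u_0>1$ and starts at a curvature singularity. For $b>2\delta\geq0$, the inequality $Y>b-\delta$ gives
\begin{equation}
N_{\rm b}<\frac1b\ln\frac{2(b-\delta)}{b-2\delta}.
\label{Nbound}
\end{equation}
The right-hand side decreases with $b$ and increases with $\delta$, which yields the last column of Table \ref{tab}.

The bounds of this subsection are exact consequences of the first-order formulas. By (\ref{second}), the next order replaces $\mathcal N$ by $\mathcal N+0.73$ and adds terms with an extra factor $\varepsilon_1$ or $X$. The replacement weakens the bounds on $\alpha_{\rm s}$ by about four percent, and $\varepsilon_1\simeq0.006$ at the minimum of $F$. We have not bounded the terms of still higher order.

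\subsection{Bound on the spectral index for spectrum B}

Equation (\ref{tilts2}) may be written as
\begin{equation}
\delta_{\rm B}=b+2\varepsilon_1+2X(g-1).
\label{dB}
\end{equation}
Integrating $\varepsilon_2<b$ from horizon crossing to the end of inflation gives $\varepsilon_1>e^{-bN}$. Then (\ref{mu}) implies, at first order,
\begin{equation}
1-n_{\rm s}>\frac{1+\ln2N}{N}.
\label{boundB}
\end{equation}
The bound is sharp, since it is approached as $h\to0$ with $b=\ln(2N)/N$. It gives $n_{\rm s}<0.897$, $0.904$ and $0.910$ for $N\le55$, $60$ and $65$, respectively. To reach $n_{\rm s}\ge0.96$ one would need $N>170$. The holographic term is therefore of no help: the best case is standard cosmology.

The result survives at second order. We have $\varepsilon_1\delta_{\rm B}>bX/3$ and, by (\ref{e2}), $\varepsilon_2>-2X(g-1)(2g-1)$. Inserting these and (\ref{dB}) into (\ref{second}), and using $2\varepsilon_1(2g-1)=2\varepsilon_1+q$, we find
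\begin{equation}
1-n_{\rm s}>b+2\varepsilon_1+2X(g-1)\left(1-2\varepsilon_1-q\right).
\end{equation}
The last term is nonnegative for $2\varepsilon_1+q\le1$, which is necessary for the slow-roll expansion to apply. The right-hand side is evaluated $N+0.73$ e-folds before the end. Hence $1-n_{\rm s}>\mu(N+0.73)$, and $n_{\rm s}<0.905$ for $N\le60$.

Nor is the linear dependence on $b$ an artifact of small $\eta$. In the limit $\varepsilon_1\to0$, Eq.\ (\ref{mode}) has $z\propto a^{1+\eta}$ and is solved by Hankel functions of order $\frac32+\eta$. This gives $n_{\rm s}=1-2\eta$ for any $\eta>0$.

\subsection{Comparison with the data}

Planck finds $n_{\rm s}=0.9649\pm0.0042$ [\citen{planck}], and BICEP/Keck finds $r<0.036$ [\citen{bk}]. The combination of Planck and ACT with lensing and baryon acoustic oscillations gives $n_{\rm s}=0.9743\pm0.0034$ [\citen{louis}]. When the running is allowed to vary, the same data give [\citen{calabrese}]
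\begin{equation}
\alpha_{\rm s}=0.0062\pm0.0052 .
\label{act}
\end{equation}

With spectrum B and $N\le60$, the largest attainable $n_{\rm s}$ is about 14 standard deviations below the Planck value. The model is then excluded, and the tensor spectrum plays no role in this conclusion.

With spectrum A, $n_{\rm s}\ge0.965$ and $r\le0.036$, the running lies at least $4.0$, $3.3$ and $2.8$ standard deviations below (\ref{act}) for $N\le55$, $60$ and $65$, respectively. The solution (\ref{bench}) lies about four standard deviations below it. This is a substantial tension, though not a decisive exclusion. Planck alone gives $\alpha_{\rm s}=-0.0045\pm0.0067$ [\citen{planck}], which is compatible with the bounds. Also, these numbers compare the local running with fits that assume a constant one, and they do not replace a likelihood analysis.

The singular beginning is a separate difficulty for spectrum A. The present Hubble scale left the horizon about $5.4$ e-folds before the pivot scale $0.05\,{\rm Mpc}^{-1}$. For $N\le60$, Table \ref{tab} places this event at most about two e-folds after the singularity. The largest observed modes were then never deep inside the horizon, and the usual vacuum condition is not justified for them.

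\section{Constant roll in other braneworlds}

The dependence of $\dot\theta$ and $\rho$ on $a$ in (\ref{sol}) follows from energy conservation alone. It therefore holds for any Friedmann equation $H^2=f(\rho)$, with $\varepsilon_1=gX$ and $g=d\ln f/d\ln\rho$. Assume that the leading-order spectrum is $H^4/(4\pi^2c_{\rm s}w)$. This is the $k$-essence form of the amplitude used for RSII and Gauss-Bonnet branes [\citen{maartens,dufaux}].

The first-order tilt is again $b+2X(2g-1)$. If inflation ends after $N$ e-folds, then $X_*=e^{-bN}/g_{\rm f}$. Minimizing over all real $b$, we obtain, for $g_*>1/2$,
\begin{equation}
1-n_{\rm s}=b+2\Lambda e^{-bN}\ge\frac{1+\ln(2\Lambda N)}{N},\qquad \Lambda\equiv\frac{2g_*-1}{g_{\rm f}} .
\label{general}
\end{equation}
The gravitational theory enters only through $\Lambda$. For $N=60$, a value $n_{\rm s}\ge0.965$ requires $\Lambda<0.026$.

If $g\ge1$ and $g$ does not decrease with $\rho$, then $\Lambda\ge1$ and $1-n_{\rm s}\ge\mu(N)$. Besides the holographic model, this class contains standard cosmology and the RSII model with tension $\sigma$, for which $g=1+\rho/(\rho+2\sigma)$.

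If we only know that $2/3\le g\le2$, then $\Lambda\ge1/6$, and $n_{\rm s}<0.934$ for $N=60$. An example is the Gauss-Bonnet brane with coupling $\alpha$ and bulk curvature scale $m$, where $0\le4\alpha m^2\le1$. With the tension tuned as usual, its Friedmann equation [\citen{dufaux}] reads
\begin{equation}
\rho\propto3(1-4\alpha m^2)(\omega-1)+8\alpha m^2(\omega^3-1),\qquad \omega=\sqrt{1+H^2/m^2}.
\end{equation}
Thus $1/g$ is a weighted mean of $(\omega+1)/(2\omega)$ and $3\omega(\omega+1)/[2(\omega^2+\omega+1)]$, both of which lie between $1/2$ and $3/2$.

\section{Summary and conclusions}

We have found the general solution for constant-roll tachyon inflation in the holographic braneworld and expressed its observational parameters in closed form. The solution confirms the numerical results of Ref.\ [\citen{source}] for the spectrum used there, and it replaces a search over parameters by sharp bounds. For that spectrum, agreement with $n_{\rm s}$ entails the running (\ref{boundA}) and a singular beginning. For the spectrum consistent with the tachyon equation of motion, the bound (\ref{boundB}) rules out agreement with $n_{\rm s}$. Equation (\ref{general}) shows that this obstruction is shared by a wide class of Friedmann equations.

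The background results are exact, whereas the spectra rest on the slow-roll expansion and on the constraints (\ref{constr}). We have not computed the full nonlocal response of the conformal theory. Nor have we revisited the alternative condition $\ddot H/(H\dot H)={\rm const}$, for which analytical predictions already exist [\citen{rsii}].

The derivation also shows what a viable model must change. The proof of (\ref{boundB}) uses only that $\eta$ does not exceed its horizon-crossing value later on, so one possibility is a rate of roll that grows. The other is an exit triggered by a separate mechanism. In that case (\ref{e2}) and (\ref{dB}) give, after $N$ e-folds,
\begin{equation}
\varepsilon_1<\tfrac12(\delta_{\rm B}-b)\,e^{bN}\le\frac{e^{N\delta_{\rm B}-1}}{2N}.
\end{equation}
For $N=60$ and $n_{\rm s}\ge0.965$, constant roll must therefore be interrupted while $\varepsilon_1<0.026$. Solutions of this kind are contained in (\ref{sol}): for $u_0<1$ and $X\to0$, both spectra give $n_{\rm s}=1-2\eta$ with negligible running.

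\begin{thebibliography}{99}
\bibitem{guth} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23}, 347 (1981).
\bibitem{sen} A.~Sen, JHEP {\bf 04}, 048 (2002).
\bibitem{fairbairn} M.~Fairbairn and M.~H.~G.~Tytgat, Phys.\ Lett.\ B {\bf 546}, 1 (2002).
\bibitem{motohashi} H.~Motohashi, A.~A.~Starobinsky and J.~Yokoyama, JCAP {\bf 09}, 018 (2015), arXiv:1411.5021.
\bibitem{gao} Q.~Gao, Y.~Gong and Q.~Fei, {\it Constant-roll tachyon inflation and observational constraints}, arXiv:1801.09208.
\bibitem{mohammadi} A.~Mohammadi, K.~Saaidi and T.~Golanbari, {\it Tachyon constant-roll inflation}, arXiv:1801.03487.
\bibitem{rsii} M.~Stojanovic, N.~Bili\'c, D.~D.~Dimitrijevic, G.~S.~Djordjevic and M.~Milosevic, {\it Tachyon constant-roll inflation in Randall-Sundrum II cosmology}, Int.\ J.\ Mod.\ Phys.\ A {\bf 38} (2023).
\bibitem{source} M.~Stojanovic, N.~Bili\'c, D.~D.~Dimitrijevic, G.~S.~Djordjevic and M.~Milosevic, {\it Constant-roll inflation with tachyon field in the holographic braneworld}, arXiv:2401.00352.
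\bibitem{apostolopoulos} P.~S.~Apostolopoulos, G.~Siopsis and N.~Tetradis, Phys.\ Rev.\ Lett.\ {\bf 102}, 151301 (2009).
\bibitem{bilic16} N.~Bili\'c, Phys.\ Rev.\ D {\bf 93}, 066010 (2016).
\bibitem{analytic} M.~Stojanovic, N.~Bili\'c, G.~S.~Djordjevic, D.~D.~Dimitrijevic and M.~Milosevic, {\it Analytical calculation of the observational parameters for tachyon inflation}, arXiv:2606.00195.
\bibitem{bertini} N.~R.~Bertini, N.~Bili\'c and D.~C.~Rodrigues, {\it Primordial perturbations and inflation in holographic cosmology}, arXiv:2007.02332.
\bibitem{bilic19} N.~Bili\'c, D.~D.~Dimitrijevic, G.~S.~Djordjevic, M.~Milosevic and M.~Stojanovic, {\it Tachyon inflation in the holographic braneworld}, arXiv:1809.07216.
\bibitem{aoki} K.~Aoki, M.~A.~Gorji and S.~Mukohyama, JCAP {\bf 09}, 014 (2020), arXiv:2005.08428; K.~Aoki, M.~A.~Gorji, S.~Mizuno and S.~Mukohyama, arXiv:2010.03973.
\bibitem{garriga} J.~Garriga and V.~F.~Mukhanov, Phys.\ Lett.\ B {\bf 458}, 219 (1999), hep-th/9904176.
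\bibitem{martin} J.~Martin, C.~Ringeval and V.~Vennin, {\it K-inflationary power spectra at second order}, arXiv:1303.2120.
\bibitem{planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A10 (2020).
\bibitem{bk} BICEP/Keck Collaboration, Phys.\ Rev.\ Lett.\ {\bf 127}, 151301 (2021).
\bibitem{louis} T.~Louis {\it et al.} (ACT Collaboration), arXiv:2503.14452.
\bibitem{calabrese} E.~Calabrese {\it et al.} (ACT Collaboration), arXiv:2503.14454.
\bibitem{maartens} R.~Maartens, D.~Wands, B.~A.~Bassett and I.~P.~C.~Heard, Phys.\ Rev.\ D {\bf 62}, 041301 (2000).
\bibitem{dufaux} J.-F.~Dufaux, J.~E.~Lidsey, R.~Maartens and M.~Sami, Phys.\ Rev.\ D {\bf 70}, 083525 (2004), hep-th/0404161.
\end{thebibliography}

\end{document}
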